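# A short proof of the Manivel–Mezzetti classification of planes of skew-symmetric matrices of constant rank four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manivel and Mezzetti proved that the planes of $6\times6$ complex skew-symmetric matrices of constant rank four form four $PGL_6$-orbits, each of dimension 26. We give a short, self-contained proof. The four types are found by restricting one form to the sum of the kernels of two others, and each type is then put in normal form by elementary algebra. The proof works over every algebraically closed field of characteristic different from 2.

## 1. Introduction

Let $k$ be an algebraically closed field with $\operatorname{char}k\ne2$, and let $W$ be a $k$-vector space of dimension 6. In this paper a **net** is a three-dimensional space $A\subset\Lambda^2W^*$ of alternating forms whose nonzero members all have rank 4. Two nets are **equivalent** if they lie in the same $PGL(W)$-orbit.

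For a basis $e_0,\dots,e_5$ of $W^*$, write $e_{ij}=e_i\wedge e_j$ and set

$$
\begin{aligned}
\pi_g&=\langle e_{04}-e_{13},\ e_{05}-e_{23},\ e_{15}-e_{24}\rangle,\\
\pi_t&=\langle e_{02}+e_{13},\ e_{03}+e_{14},\ e_{04}+e_{15}\rangle,\\
\pi_p&=\langle e_{03}+e_{12},\ e_{04}+e_{23},\ e_{05}+e_{13}\rangle,\\
\pi_5&=\langle e_{14}+e_{23},\ e_{15}+e_{24},\ e_{25}+e_{34}\rangle.
\end{aligned}
$$

**Theorem.** *Every net is equivalent to one of $\pi_g,\pi_t,\pi_p,\pi_5$.*

**Corollary.** *These four nets are pairwise inequivalent. Their orbits all have dimension 26 and are the connected components of the space of nets.*

### Previous work

Over $\mathbb C$, these statements are Theorem 4 and Corollary 5 of Manivel and Mezzetti [MM]. Their proof has three parts.

1. They treat matrices of order five, using Matsushima's theorem on affine orbits and computations of stabilizer Lie algebras.
2. They classify pencils of constant rank four into "general" and "special" ones, and attach to each general pencil a line in $\mathbb P^5$, its pivot.
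3. In five further lemmas they analyse the pencils in a net and the possible configurations of their pivots.

This is the only direct proof I know. The later classifications of Comaschi [Co] and of Böhning and von Bothmer [BB], which allow the rank to drop, use the theorem as an input. In principle it could also be extracted from the much larger orbit classification in $\Lambda^2\mathbb C^6\otimes\mathbb C^3$, obtained by Galitski and Timashev [GT] with the theory of $\theta$-groups.

The geometry of the order-five case goes back to Castelnuovo; see [Me, PV]. Nets of order five are known to correspond to nondegenerate ternary symmetric bilinear forms, and [IKTT] gives a general version of this correspondence.

### What is new

The contribution is the proof.

- The reduction to four cases is a two-paragraph argument (Section 3). It needs no classification of pencils, no study of families of lines and no general position arguments.
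- The order-five case is settled by dividing one polynomial by a $3\times3$ determinant (Lemma 4). This replaces Matsushima's theorem and the stabilizer computations.
- No Lie algebra is computed, even for the Corollary. As a by-product, both statements are proved in every characteristic other than 2.

No result from the papers above is used, but several ingredients are borrowed and reproved. Fact (F1) below is the standard first-order argument for spaces of bounded rank, as in Flanders [Fl]. Fact (F3) is classical, and [BB] also use it to separate block shapes. The calculation in Lemma 1 is in substance the second step of the proof in [MM]. Lemma 2 uses a Kronecker chain.

## 2. Preliminaries

For $0\ne x\in A$, let $K_x\subset W$ be the kernel of $x$. It has dimension 2.

**(F1)** *$K_x$ is isotropic for every $y\in A$.*

Take a basis of $W$ whose last two vectors $v,v'$ span $K_x$. The polynomial $\operatorname{Pf}(x+ty)$ is zero. Its coefficient of $t$ is $y(v,v')$ times the nonzero Pfaffian of $x$ on the first four basis vectors.

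**(F2)** *If $K_x=K_y$, then $x$ and $y$ are proportional.*

On the four-dimensional space $W/K_x$, the binary quadratic form $\operatorname{Pf}(sx+ty)$ has a nontrivial zero. The corresponding member of $A$ has rank less than 4, so it is zero.

**(F3)** *In a linear space of linear maps of rank at most 1, the nonzero maps all have the same kernel or all have the same image.*

Two of these maps with different kernels have the same image, since otherwise their sum has rank 2. If such a pair exists, every other nonzero map differs in kernel from one of the two, so it has that image too.

**The four examples are nets.** Consider the combination $x$ of the listed generators with coefficients $(a,b,c)\ne0$.

- For $\pi_g$, the matrix of $x$ is $\left(\begin{smallmatrix}0&B\\B&0\end{smallmatrix}\right)$, with $B$ a nonzero skew-symmetric $3\times3$ matrix.
- For $\pi_t$, we have $x=e_0\wedge(ae_2+be_3+ce_4)+e_1\wedge(ae_3+be_4+ce_5)$, and the four factors are independent.
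- For $\pi_p$, we have $x=e_0\wedge u+\varphi$, where $u=ae_3+be_4+ce_5$ and $\varphi=ae_{12}+be_{23}+ce_{13}$. The form $\varphi$ is decomposable and $e_0\wedge u\wedge\varphi\ne0$.
- For $\pi_5$, the form $x$ does not involve $e_0$, and its five $4\times4$ Pfaffians are $a^2,\ ab,\ b^2-ac,\ bc,\ c^2$.

In each case $x$ has rank 4.

## 3. Reduction to four cases

**Proposition.** *Every net $A$ satisfies one of the following conditions.*

- **(g)** *$W=K_x\oplus K_y\oplus K_z$ for some basis $x,y,z$ of $A$.*
- **(t)** *Some four-dimensional subspace $T\subset W$ is isotropic for all forms in $A$.*
- **(5)** *Some nonzero vector lies in the kernels of all forms in $A$.*
- **(p)** *Condition (5) fails, and there are subspaces $R\subset H\subset W$, of dimensions 2 and 5, with $z(R,H)=0$ for all $z\in A$.*

*Proof.* Assume that (g), (t) and (5) fail. We first find a two-dimensional subspace $R$ that meets every kernel nontrivially. Fix $0\ne x\in A$. If $K_x$ meets every kernel nontrivially, take $R=K_x$. Otherwise choose $y$ with $K_x\cap K_y=0$, and put $T=K_x\oplus K_y$. By (F1), both $x$ and $y$ vanish on $T\times T$. Hence the restrictions $z|_T$, for $z\in A\setminus\langle x,y\rangle$, all have the same kernel $R\subset T$. Since (g) fails,
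$$0\ne K_z\cap T\subset R$$
for every such $z$. Since (t) fails, $R\ne T$. Alternating forms have even rank, so $\dim R=2$.

In either case, the linear map
$$R\to W^*,\qquad r\mapsto z(r,\cdot)$$
has rank at most 1 for all $z$ outside a hyperplane of $A$. Its $2\times2$ minors are polynomials in $z$, so it has rank at most 1 for all $z\in A$. These maps have no common nonzero kernel vector, because (5) fails. By (F3), their images lie in one line $\langle e_0\rangle\subset W^*$. Put $H=\ker e_0$, so that $z(R,H)=0$ for all $z$. Finally $R\subset H$: a vector $r\in R\setminus H$ would be orthogonal to $H+\langle r\rangle=W$ for every $z$, giving (5). ∎

## 4. The normal forms

**Lemma 1.** *A net satisfying (g) is equivalent to $\pi_g$.*

*Proof.* By (F1), the form $x$ is just a pairing between $K_y$ and $K_z$. This pairing is perfect because $x$ has rank 4. The same holds cyclically for $y$ and $z$. Choose a basis of $K_z$, and give $K_x$ and $K_y$ the bases dual to it under $y$ and $x$. Then $ax+by+cz$ has the matrix
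$$
\begin{pmatrix}0&cZ&-bI\\-cZ^{\mathsf T}&0&aI\\ bI&-aI&0\end{pmatrix},\qquad Z\in GL_2 .
$$
The kernel of $x+y+z$ is $\{(u,u,Zu):Zu=Z^{\mathsf T}u\}$. It has dimension 2, so $Z$ is symmetric.

The change of basis $\operatorname{diag}(P,P,(P^{\mathsf T})^{-1})$ preserves the blocks $I$ and replaces $Z$ by $P^{\mathsf T}ZP$. We may therefore take $Z=I$. So all nets satisfying (g) are equivalent. The net $\pi_g$ is one of them, with its listed generators as $x,y,z$. ∎

**Lemma 2.** *A net satisfying (t) is equivalent to $\pi_t$.*

*Proof.* Let $U=\langle e_0,e_1\rangle\subset W^*$ be the annihilator of $T$. There are linear maps $f,g:A\to W^*/U$ such that
$$x\equiv e_0\wedge f(x)+e_1\wedge g(x)\pmod{e_{01}}.$$
For $x\ne0$, the vectors $f(x)$ and $g(x)$ are independent, since $x$ has rank 4. In particular $f$ is injective. Moreover,
$$g(B)\not\subset f(B)\quad\text{for every nonzero subspace }B\subset A,\tag{1}$$
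since otherwise $f^{-1}g$ would have an eigenvector in $B$.

The conditions $g(x_1)=f(x_2)$ and $g(x_2)=f(x_3)$ are eight linear equations on the nine-dimensional space $A^3$. Take a nonzero solution. Then $x_1\ne0$, because $f$ is injective. Define $v_1,\dots,v_4$ by
$$f(x_i)=v_i,\qquad g(x_i)=v_{i+1}\qquad(i=1,2,3).$$
We have $v_1\ne0$, and (1) applied to $B=\langle x_1,\dots,x_j\rangle$ gives $v_{j+1}\notin\langle v_1,\dots,v_j\rangle$. So $v_1,\dots,v_4$ is a basis of $W^*/U$.

Lift $v_1$ to $e_2\in W^*$. Then lift $v_2,v_3,v_4$ successively to $e_3,e_4,e_5$, adjusting each lift by a multiple of $e_0$ to absorb the term in $e_{01}$. This gives
$$x_1=e_{02}+e_{13},\qquad x_2=e_{03}+e_{14},\qquad x_3=e_{04}+e_{15}.\qquad ∎$$

**Lemma 3.** *A net satisfying (p) is equivalent to $\pi_p$.*

*Proof.* Let $\langle e_0\rangle\subset L\subset W^*$ be the annihilators of $H$ and $R$, so that $\dim L=4$. The forms vanishing on $R\times H$ make up the eight-dimensional space
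$$S=e_0\wedge W^*+\Lambda^2L .$$
Since $3+6>8$, the net $A\subset S$ contains a nonzero $x\in\Lambda^2L$. As $x$ has rank 4, we can complete $e_0$ to a basis $e_0,\dots,e_3$ of $L$ with $x=e_{03}+e_{12}$.

The five-dimensional space $e_0\wedge W^*$ consists of forms of rank at most 2, so $S=A\oplus(e_0\wedge W^*)$. Decomposing $e_{23},e_{13}\in S$, we find $e_4,e_5\in W^*$ such that
$$e_0\wedge e_4+e_{23}\in A,\qquad e_0\wedge e_5+e_{13}\in A .$$
These two forms and $x$ are independent modulo $e_0$, so they span $A$. A nonzero vector killed by $e_0,\dots,e_5$ would therefore give (5). Hence $e_0,\dots,e_5$ is a basis of $W^*$, and in this basis $A=\pi_p$. ∎

**Lemma 4.** *A net satisfying (5) is equivalent to $\pi_5$.*

*Proof.* Let $w\ne0$ be a common kernel vector, and regard $A$ as a space of forms on the five-dimensional space $\overline W=W/\langle w\rangle$. A volume form identifies $\Lambda^4\overline W^*$ with $\overline W$. The wedge product then gives a linear map
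$$\kappa:S^2A\to\overline W,\qquad \kappa(yz)=y\wedge z .$$
For $y\ne0$, the vector $\kappa(y^2)$ spans the kernel of $y$ on $\overline W$, as one sees by writing $y=e_{12}+e_{34}$.

*The map $\kappa$ is onto.* View the elements of $S^2A$ as symmetric $3\times3$ matrices. A singular one can be written $y^2-z^2$. If $\kappa(y^2)=\kappa(z^2)$, then (F2) gives $z=\pm y$, so $y^2-z^2=0$. Thus the determinant has no nontrivial zero on $\ker\kappa$, which forces $\dim\ker\kappa\le1$. Since $\dim S^2A=6$, the map $\kappa$ is onto and its kernel is a line.

*The net is determined by a symmetric form.* Consider the polynomial
$$F(x,y,z)=x\bigl(\kappa(y^2),\kappa(z^2)\bigr)$$
on $A^3$, homogeneous of degrees $1,2,2$ in $x,y,z$. It vanishes when $y,z$ are dependent, and also when $x\in\langle y,z\rangle$. So it vanishes wherever the irreducible polynomial $\det(x,y,z)$ does, and therefore
$$F(x,y,z)=\det(x,y,z)\,\beta(y,z)$$
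for a bilinear form $\beta$ on $A$. Both $F$ and $\det$ change sign when $y$ and $z$ are exchanged, so $\beta$ is symmetric.

Suppose that $\beta(y,\cdot)=0$ for some $y\ne0$. The vectors $\kappa(z^2)$ span $\overline W$, so $\kappa(y^2)$ lies in the kernel of every $x\in A$. This contradicts (F2). Hence $\beta$ is nondegenerate.

Identify $A$ with $k^3$ by a $\beta$-orthonormal basis. For some constant $c\ne0$ we obtain
$$x\bigl(\kappa(y^2),\kappa(z^2)\bigr)=c\,\det(x,y,z)\,(y_1z_1+y_2z_2+y_3z_3).\tag{2}$$
Lift $\kappa$ to an isomorphism $S^2k^3\to W$ that sends $\ker\kappa$ onto $\langle w\rangle$. Since squares span $S^2k^3$, formula (2) shows that the pullback of $A$ is a space of forms on $S^2k^3$ that does not depend on $A$. So all nets satisfying (5) are equivalent, and $\pi_5$ is one of them. ∎

The Proposition and Lemmas 1–4 prove the Theorem.

## 5. Proof of the Corollary

**The orbits are distinct.** Let $w_0,\dots,w_5$ be the basis of $W$ dual to $e_0,\dots,e_5$, and let $\Sigma$ be the sum of all the kernels $K_x$ of a net. We use the expressions for $x$ in Section 2.

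- For $\pi_g$, condition (g) gives $\Sigma=W$.
- For $\pi_t$, every kernel lies in $T=\langle w_2,\dots,w_5\rangle$. The first and third generators have kernels $\langle w_4,w_5\rangle$ and $\langle w_2,w_3\rangle$. So $\Sigma=T$.
- For $\pi_p$, every kernel lies in $H=\langle w_1,\dots,w_5\rangle$. The last two generators have kernels $\langle w_1,w_5\rangle$ and $\langle w_2,w_4\rangle$, and the sum of the first two kills $w_1+w_3-w_4$. So $\Sigma=H$.

These three nets have $\dim\Sigma=6,4,5$ respectively. Unlike $\pi_5$, none of them has a common kernel vector. Hence the four orbits are distinct.

**The dimensions for $\pi_5,\pi_t,\pi_p$.** In these cases the net determines the subspaces appearing in the Proposition. The line $\langle w\rangle$ is unique by (F2). In the bases built in Lemmas 2 and 3, we have just seen that $T=\Sigma$ and $H=\Sigma$ respectively. Finally, $R$ is the common kernel of the restrictions $e_{12},e_{23},e_{13}$ of the generators to $H$.

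Once these subspaces are chosen, the net is a three-dimensional subspace of a fixed space $S$ of forms, all of rank at most 4:

| Type | Subspaces chosen | Parameters | Condition defining $S$ | $\dim S$ | $\dim\operatorname{Gr}(3,S)$ |
|---|---|---|---|---|---|
| $\pi_5$ | $\langle w\rangle$ | 5 | $x(w,W)=0$ | 10 | 21 |
| $\pi_t$ | $T$ | 8 | $x(T,T)=0$ | 9 | 18 |
| $\pi_p$ | $R\subset H$ | 11 | $x(R,H)=0$ | 8 | 15 |

Containing no form of rank 2 is an open condition. So is having no common kernel vector, which we impose in the last row. By Lemmas 2–4, each orbit is therefore the bijective image of a nonempty open subset of a Grassmann bundle. Its dimension is
$$5+21=8+18=11+15=26 .$$

**The dimension for $\pi_g$.** Let $G\subset GL(W)$ be the stabilizer of $\pi_g$. It contains the matrices $\operatorname{diag}(P,P)$ with $P\in GL_3$, which act on the block $B$ of Section 2 by $B\mapsto P^{\mathsf T}BP$. This action has kernel $\{\pm I\}$, so the image of $G\to GL(\pi_g)$ has dimension 9.

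An element of the kernel of $G\to GL(\pi_g)$ preserves $K_x,K_y,K_z$. In the basis of Lemma 1 with $Z=I$, this kernel thus consists of the matrices $\operatorname{diag}(P_1,P_2,P_3)$ with $P_i^{\mathsf T}P_j=I$ for $i\ne j$. Equivalently, $P_1=P_2=P_3\in O_2$. Hence $\dim G=9+1$, and the orbit has dimension $36-10=26$.

**The components.** The boundary of an orbit is a union of orbits of smaller dimension. So each of the four orbits is closed in the space of nets. They are connected, they are disjoint, and by the Theorem they cover that space. They are therefore its connected components. ∎

**Remark.** Manivel and Mezzetti also deduce that there is no $\mathbb P^3$ of such matrices. This follows directly from the standard Chern class argument (see [We]). Such a $\mathbb P^3$ would carry an exact sequence
$$0\to K\to\mathcal O^6\to\mathcal O(1)^6\to N\to0$$
with $K$ and $N$ vector bundles of rank 2. Then $c(N)=c(K)(1+h)^6$, where $h$ is the hyperplane class. In degree 3 this reads $0=20+15c_1(K)+6c_2(K)$, which is impossible modulo 3.
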